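# Exotic diffeomorphisms of closed aspherical 4-manifolds, detected by one torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Konno, Lin, Mukherjee and Muñoz-Echániz that infinitely many closed aspherical 4-manifolds carry an exotic diffeomorphism of infinite order that is pseudo-isotopic to the identity. We follow a single embedded torus. The main observation is that a contractible 2-handlebody and a torus of self-intersection zero, in general position, always form a suitable chamber for Davis's reflection trick.

## 1. Introduction

**Theorem 1.** *There are infinitely many homotopy types of smooth closed orientable aspherical 4-manifolds $M$ with a diffeomorphism $f\colon M\to M$ such that:*

1. *$f$ is topologically isotopic to the identity;*
2. *$f$ is smoothly pseudo-isotopic to the identity;*
3. *$f^n$ is not smoothly isotopic to the identity for any $n\neq0$;*
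4. *there is a $\pi_1$-injective smooth embedding $T\colon T^2\to M$ such that the embeddings $f^n\circ T$, $n\in\mathbb Z$, are pairwise not smoothly isotopic.*

Parts (1)–(3) are the main theorem of Konno, Lin, Mukherjee and Muñoz-Echániz [KLMM26, Theorem 1.1]. Part (4) strengthens (3) and appears to be new.

**Previous work.** Exotic diffeomorphisms of high-dimensional tori were found by Hsiang–Sharpe [HS] and Hatcher [Ha]. In dimension four, the first examples are due to Ruberman [Ru], and the first on contractible manifolds to Konno–Mallick–Taniguchi [KoMT]. Davis, Hayden, Huang, Ruberman and Sunukjian [DHHRS] used the reflection trick [Da] to construct exotic smooth structures on closed aspherical 4-manifolds.

The only earlier argument for (1)–(3) that I know is that of [KLMM26]. It starts with a boundary Dehn twist on a Mazur manifold, no nonzero power of which can be isotoped into a ball. That fact is proved in [KLMM24] with monopole Floer homology for families. The twist is then reflected into every chamber of a Davis manifold, and a general injectivity theorem for reflected diffeomorphisms is applied.

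**What is new.** We take a standard exotic diffeomorphism of a closed simply connected manifold, together with a torus whose isotopy class it moves. We then build the chamber around the support of the diffeomorphism and the torus (Lemma 3). This simplifies the proof in three ways.

- No Floer homology and no non-locality theorem are needed. The gauge-theoretic computation is the sum $1+0$ on a closed simply connected manifold.
- The diffeomorphism is extended by the identity, so no theory of reflected diffeomorphisms is needed.
- Only an isotopy of a compact surface is lifted to a cover. Nothing has to be cut off, and homology alone rules out deck transformations.

In exchange we use two general topological theorems about simply connected 4-manifolds, (B) and (C) below, and the contractible support is not explicit.

Avoiding the injectivity theorem of [KLMM26] also closes a gap: the appendix shows that this auxiliary theorem is false as stated. Our proof uses no result of [KLMM26] or [KLMM24].

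**Credit for ideas.** The diffeomorphism in Lemma 2 is of the type constructed by Ruberman [Ru] and Baraglia–Konno [BK]. Using it to knot surfaces is due to Baraglia [Ba], and localizing it is due to Krushkal–Mukherjee–Powell–Warren [KMPW]. From [DHHRS] come the use of a chamber consisting of a contractible manifold and a thickened punctured torus, and the device of embedding the other chambers in balls. Lifting an isotopy to the Davis cover, and obtaining (1) and (2) from a contractible support, are as in [KLMM26].

## 2. Results used

Manifolds are smooth and oriented, and isotopies are smooth unless stated otherwise. A *torus* is an embedding $T$ of $T^2$, often identified with its image, and $gT$ means $g\circ T$. A *2-handlebody* is a compact 4-manifold built from handles of index at most 2.

**(A) Seiberg–Witten invariants of diffeomorphisms** ([Ru]; see [Ba, §2]). Let $Y$ be a closed simply connected 4-manifold with $b^+(Y)\ge3$. Let $c\in H^2(Y;\mathbb Z)$ be a characteristic class with
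$$d(c):=\tfrac14\big(c^2-\sigma(Y)\big)-1-b^+(Y)=-1 .$$
An orientation-preserving diffeomorphism $g$ fixing $c$ has an isotopy invariant $SW_2(g,c)\in\mathbb Z/2$. If $g$ acts trivially on homology, this is the reduction of an integer invariant $SW(g,c)$. Both invariants are additive under composition. We need two properties.

- **(A1)** [BK, Theorem 9.5]. Suppose $Y=V\#(S^2\times S^2)$ with $b^+(V)\geq 3$ and $c\in H^2(V)$. If $g$ is supported in the second summand and reverses the orientation of $H^+(S^2\times S^2)$, then $SW_2(g,c)$ equals the ordinary invariant $SW(V,c)$ modulo 2.
- **(A2)** [Ba, Theorem 1.2]. Suppose $SW(g,c)\ne0$. If $T$ is a torus with $T\cdot T=0$ and $gT$ is isotopic to $T$, then $\langle c,T\rangle=0$.

**(B) One stabilization** [AKMRS]. Let $Y$ be a simply connected 4-manifold. Two embedded spheres in $Y$ that represent the same non-characteristic class and have simply connected complements are isotopic in $Y\#(S^2\times S^2)$. The sum is formed away from the spheres.

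**(C) Corks for diffeomorphisms** [KMPW, Theorems 1.1 and 4.1]. Let $g$ be a diffeomorphism of a closed simply connected 4-manifold $Y$. If $g\#\mathrm{id}$ is isotopic to the identity on $Y\#(S^2\times S^2)$, then $g$ is isotopic to a diffeomorphism supported in a contractible 2-handlebody $C\subset Y$. After adding a collar to $C$, the support lies in its interior.

**(D) Contractible manifolds** [OP, Theorems A and 3.1]. A diffeomorphism of a compact contractible 4-manifold that fixes the boundary is both topologically isotopic and smoothly pseudo-isotopic to the identity, relative to the boundary. This goes back to Kreck, Perron, Quinn and Saeki; see [KMPW, §2.3].

**(E) The reflection trick** ([Da], especially Remark 10.6 and §17; see [DHHRS, §3]). Let $X$ be a compact connected 4-manifold with nonempty connected boundary. Choose a smooth flag triangulation of $\partial X$, with right-angled Coxeter group $W$. Reflecting $X$ in the dual 3-cells gives a 4-manifold $U=\bigcup_{w\in W}wX$, on which $W$ acts smoothly and properly with quotient $X$. The subgroup $\Gamma=[W,W]$ has finite index, acts freely and preserves orientation. Thus
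$$M=U/\Gamma$$
is a closed oriented 4-manifold that contains $X$ as a retract.

The chambers $wX$ can be listed as $X=X_0,X_1,X_2,\dots$ so that each meets the union of the earlier ones in a 3-ball in the boundary of both. Hence
$$P_m:=X_0\cup\dots\cup X_m\;\cong\;X\,\natural\,(\pm X)\,\natural\cdots\natural\,(\pm X).\tag{$*$}$$
All gluing takes place along boundaries, so this identification can be taken to be the identity on $X_0$ outside an arbitrarily thin collar. If $X$ is aspherical, then so is each $P_m$, and therefore so are $U$ and $M$.

(The references state $(*)$ in the PL category. With corners rounded it holds smoothly: in dimension four a PL homeomorphism can be smoothed relative to any closed set near which it is already a diffeomorphism [Mu, Ce68].)

## 3. The proof

Call two tori $T,T'$ in a closed connected 4-manifold $Z$ *strongly distinct* if they are not isotopic in $Z\#\Sigma$ for any homotopy 4-sphere $\Sigma$. The sum is formed away from $T\cup T'$. Its location does not matter, because $Z\setminus(T\cup T')$ is connected.

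This property depends only on the isotopy classes of $T$ and $T'$ in $Z$. Indeed, isotopies of the two tori have compact 3-dimensional tracks, so they miss some ball, and we may form the sum there.

### Step 1. A torus in a simply connected manifold

**Lemma 2.** *There are a closed simply connected 4-manifold $Z$, a torus $T\subset Z$ with $T\cdot T=0$, and a diffeomorphism $f$ supported in the interior of a contractible 2-handlebody $C\subset Z$, such that $T$ and $f^nT$ are strongly distinct for all $n\ne0$.*

*Proof.* Put
$$V_0=K3\,\#\,2\overline{\mathbb{CP}}{}^2,\qquad V_1=3\mathbb{CP}^2\,\#\,21\overline{\mathbb{CP}}{}^2,\qquad Z=V_0\,\#\,(S^2\times S^2).$$
The intersection forms of $V_0$ and $V_1$ are odd of type $(3,21)$, hence isomorphic. Since $K3\#\mathbb{CP}^2\cong4\mathbb{CP}^2\#19\overline{\mathbb{CP}}{}^2$ [MM], both $Z$ and $V_1\#(S^2\times S^2)$ are diffeomorphic to $4\mathbb{CP}^2\#22\overline{\mathbb{CP}}{}^2$. By Wall [Wa], every automorphism of the intersection form of $Z$ is induced by a diffeomorphism.

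So $Z$ contains two punctured copies $N_0,N_1$ of $S^2\times S^2$ whose standard homology bases agree in $H_2(Z)$, and the complement of $N_i$ is a punctured $V_i$. After an isotopy of $N_1$, some ball $B$ misses $N_0\cup N_1$. All further connected sums in this proof are formed in $B$.

Let $\Delta_i\subset N_i$ be the diagonal sphere, which has square $2$. Let $r_i$ be the generalized Dehn twist in $\Delta_i$. It is supported in a tubular neighbourhood of $\Delta_i$ inside $N_i$, and it acts on homology by the reflection
$$x\mapsto x-(x\cdot\Delta_i)\Delta_i .$$
In particular it reverses the orientation of $H^+(N_i)$. Since $[\Delta_0]=[\Delta_1]$, the diffeomorphism $h=r_0r_1^{-1}$ acts trivially on homology.

Let $E_1,E_2\subset V_0$ be the exceptional spheres, and let $c$ be Poincaré dual to $E_1+E_2$. The class $c$ is characteristic, vanishes on $N_0$ and $N_1$, and has $d(c)=\frac14(-2+18)-1-4=-1$. Form a torus $T$, away from $B$, by tubing together $E_1$, $E_2$ and $\Delta_0$ and adding a trivial handle. Then
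$$T\cdot T=-1-1+2=0,\qquad\langle c,T\rangle=-2 .$$

Let $\Sigma$ be a homotopy 4-sphere, and extend $r_0,r_1,h$ over $Z\#\Sigma$ by the identity. By additivity and (A1),
$$SW(h,c)\equiv SW(V_0\#\Sigma,c)+SW(V_1\#\Sigma,c)\equiv1+0\pmod2 .$$
The first term is given by the blow-up formula for the negative definite summand $2\overline{\mathbb{CP}}{}^2\#\Sigma$ [KMT]. The second vanishes because $V_1\#\Sigma$ is a connected sum of two manifolds with $b^+>0$. Thus $SW(h^n,c)=n\,SW(h,c)\ne0$ for $n\neq0$. By (A2), $T$ and $h^nT$ are strongly distinct.

Finally, $\Delta_i$ meets a sphere of square zero transversely in one point. So it is not characteristic, and its complement is simply connected. By (B), the oriented spheres $\Delta_0$ and $\Delta_1$ are isotopic in $Z\#(S^2\times S^2)$. So are their parametrized tubular neighbourhoods, because $\mathrm{Diff}^+(S^2)$ and $\mathrm{Map}(S^2,SO(2))$ are connected. Hence $r_0$ and $r_1$ are isotopic there. By (C), $h$ is isotopic in $Z$ to a diffeomorphism $f$ supported in the interior of a contractible 2-handlebody $C$. As $f^nT$ is isotopic to $h^nT$, the lemma follows. ∎

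The conclusion of Lemma 2 is unchanged if $T$ is moved by an isotopy of $Z$.

### Step 2. The chamber

**Lemma 3.** *Let $C$ be a contractible 2-handlebody in a closed connected 4-manifold $Z$, and let $T\subset Z$ be a torus with $T\cdot T=0$. For every sufficiently large $k$, after an isotopy of $T$, there is a compact codimension-zero submanifold $X\subset Z$ with connected boundary such that:*

- **(a)** *$C\subset X$ and $T\subset\operatorname{int}X$;*
- **(b)** *$X\simeq T\vee\bigvee^{k-1}S^1$, so $X$ is aspherical;*
- **(c)** *$X$ embeds in a homotopy 4-sphere.*

*Proof.* By general position, move $T$ off the 0- and 1-handles of $C$ and make it transverse to the cores of the 2-handles. Then push it radially away from these cores. Now $T$ meets $C$ in disjoint properly embedded discs $D_1,\dots,D_k$, parallel to cocores. Pushing a finger of $T$ into $C$ adds one more disc, so $k\geq1$ can be any large integer.

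Let $F=T\setminus\operatorname{int}C$, a torus with $k$ holes. Choose a tubular neighbourhood $T\times D^2$ that meets $C$ in $\bigcup_iD_i\times D^2$, and set
$$X=C\cup(F\times D^2).$$
This is a connected 2-handlebody, so its boundary is connected, and (a) holds. It deformation retracts to $C\cup T$. Collapsing the contractible set $C$ gives a torus with $k$ points identified. This proves (b).

For (c), consider the double $DC=C\cup_\partial\overline C$, which is a homotopy 4-sphere. Inside $\overline C$, tube together the mirror images of the discs $D_i$, compatibly with orientations, and add a trivial handle. The result is a copy $F'\subset\overline C$ of $F$ with the same boundary. The torus $F'\cup\bigcup_iD_i$ has normal Euler number zero, since $H_2(DC)=0$. So the given normal framing of the discs extends over $F'$. Therefore $X\cong C\cup(F'\times D^2)\subset DC$. ∎

### Step 3. Closing up

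*Proof of Theorem 1.* Take $Z,C,f,T$ from Lemma 2 and $X$ from Lemma 3. Let $M=U/\Gamma\supset X$ be the closed oriented aspherical manifold given by (E). Extend $f|_C$ to $M$ by the identity.

Parts (1) and (2) follow from (D). Since $M$ retracts onto $X$, the torus $T$ is $\pi_1$-injective in $M$, and $b_1(M)\ge b_1(X)=k+1$. Letting $k$ grow gives infinitely many homotopy types.

For (3) and (4), it suffices to show that $T$ is not isotopic to $f^nT$ in $M$ when $n\ne0$. Suppose it is. Lift the isotopy to $U$, starting at $T\subset X_0$. The lift ends at $\gamma f^nT\subset\gamma X_0$ for some $\gamma\in\Gamma$. By compactness it takes place in the interior of some $P_m$.

By $(*)$ we have $H_2(P_m)=\bigoplus_iH_2(X_i)$, and by (b) the class of $T$ is nonzero in $H_2(X_0)$. So $T$ is not homologous to a torus in another chamber, and $\gamma=1$. Thus $T$ and $f^nT$ are isotopic in $P_m$.

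The first summand in $(*)$ lies in $Z$. By (c), each of the others embeds in a homotopy sphere. A boundary sum of codimension-zero submanifolds embeds in the connected sum of the ambient manifolds: form that sum using small balls centred at boundary points. Hence there is an embedding
$$P_m\hookrightarrow Z\#\Sigma$$
for some homotopy 4-sphere $\Sigma$. On $X_0$ minus a thin collar, and in particular on $T\cup f^nT$, it is the original inclusion into $Z$. So $T$ and $f^nT$ are isotopic in $Z\#\Sigma$, contradicting Lemma 2. ∎

## Appendix. The injectivity statement of [KLMM26]

This appendix is not used in the proof. It explains why we do not reprove the general statement from which [KLMM26] deduces (1)–(3).

The construction (E) works in every dimension $d$. For $g\in\mathrm{Diff}(X,\partial X)$, let $Q(g)$ be the diffeomorphism of $M$ that acts as $g$ on every chamber. Theorem 3.2 of [KLMM26] (see also Theorem 1.4 there) includes the following assertion.

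> If $X$ embeds in $B^d$ and has nonzero homology in some positive degree, and $g$ is not isotopic rel boundary to a diffeomorphism supported in a ball, then $Q(g)$ is not isotopic to the identity.

The last step of its proof treats a diffeomorphism of $P_m$ that is the identity on $X_0$ as supported in the other summands of $(*)$. But for large $m$ the chamber $X_0$ lies in the interior of $P_m$, and the diffeomorphism may be nontrivial in a collar surrounding it. A boundary Dehn twist, for instance, can always be pushed into that collar.

**Proposition 4.** *The quoted assertion fails for $X=S^1\times D^{10}$.*

*Proof.* Clearly $X$ embeds in $B^{11}$ and $H_1(X)\neq0$. For $n\ge5$, Cerf [Ce70] shows that pseudo-isotopy implies isotopy on $D^n$, and that $\pi_0\mathrm{Diff}(D^n,\partial)$ is the group $\Theta_{n+1}$ of homotopy spheres. By Kervaire–Milnor [KM], $\Theta_{11}\ne0$ and $\Theta_{12}=0$. So some $\varphi\in\mathrm{Diff}(D^{10},\partial)$ is not pseudo-isotopic to the identity, while every diffeomorphism supported in an 11-ball is isotopic to the identity. Put $g=\mathrm{id}_{S^1}\times\varphi$.

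Suppose $g$ were isotopic rel boundary to a diffeomorphism supported in a ball, and hence to the identity. Lift an isotopy from the identity to $g$ to $\mathbb R\times D^{10}$. Multiply its generating vector field by a function of $s\in\mathbb R$ that is $0$ for $s\le0$ and $1$ for $s\ge1$. The time-one map is the identity for $s\le0$ and is $\mathrm{id}\times\varphi$ for $s\gg0$. This gives a pseudo-isotopy from the identity to $\varphi$, a contradiction. So $g$ satisfies the hypothesis.

For a normally framed closed 1-manifold $L\subset M$, let $\varphi_L$ be the diffeomorphism that applies $\varphi$ in each normal disc. A framed cobordism decomposes into isotopies, births, deaths and saddles. Each of the last three takes place in an 11-ball, so it changes $\varphi_L$ by a diffeomorphism isotopic to the identity. Thus the isotopy class of $\varphi_L$ depends only on the framed cobordism class of $L$.

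Now $Q(g)=\varphi_L$, where $L$ is the framed preimage of $0$ under the composite $M\to X\to D^{10}$ of the retraction and the projection. The Pontryagin–Thom map $M\to D^{10}/\partial D^{10}$ of $L$ factors through $D^{10}$, so it is null-homotopic. Hence $L$ is framed null-cobordant, and $Q(g)$ is isotopic to the identity. ∎

I make no claim about whether the particular four-dimensional diffeomorphisms of [KLMM26] are exotic, or about the statement on covers in [KLMM26, Theorem 1.3].
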